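\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lap}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\nn}{\mathsf n}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\jap}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Lower order terms in the eigenvalue asymptotics of a Helson matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Helson matrix $\{a(jk)\}_{j,k\ge1}$ with
$a(j)=(\sqrt j\log j(\log\log j)^\alpha)^{-1}$ for large $j$, where $\alpha>0$.
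Miheisi and Pushnitski showed that its eigenvalues satisfy
$\lambda_n^+\sim\varkappa n^{-\alpha}$ and $\lambda_n^-=O(n^{-\alpha-1})$.
We compute the number of eigenvalues above $\lambda$ up to an error
$O((\log\log\frac1\lambda)^2)$. In particular,
$\lambda_n^+-\varkappa n^{-\alpha}\sim\pi^{-2}\alpha^2\varkappa\, n^{-\alpha-1}\log n\log\log n$.
We also prove that there are only finitely many negative eigenvalues, and we find their exact number.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background: a compact Helson matrix}
A sequence $a$ defines the \emph{Helson matrix} $M(a)=\{a(jk)\}_{j,k=1}^\infty$, acting in $\ell^2(\mathbb N)$. The sequence $1/(\sqrt j\log j)$ gives the multiplicative Hilbert matrix, which is bounded but not compact \cite{BPSSV}. Fix $\alpha>0$ and put
$$
a_*(j)=\frac1{\sqrt j\,\log j\,(\log\log j)^\alpha},\qquad j\ge3 .
$$
Throughout, $a$ is a real sequence such that $a(j)=a_*(j)$ for all large $j$. We list the positive eigenvalues of $\pm M(a)$ in non-increasing order, with multiplicity, as $\lambda_n^\pm$. Miheisi and Pushnitski proved the following.

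\begin{theoremA}[\cite{MP}]
The operator $M(a)$ is compact, and
$$
\lambda_n^+=\varkappa n^{-\alpha}+o(n^{-\alpha}),\qquad \lambda_n^-=O(n^{-\alpha-1}),\qquad n\to\infty,
$$
where $\varkappa=2^{-\alpha}\pi^{1-2\alpha}\mathrm B(\frac1{2\alpha},\frac12)^\alpha$ and $\mathrm B$ is the Beta function.
\end{theoremA}

We sharpen both relations. From Theorem~A we use only the compactness.

\subsection{Main results}
Let $\gamma$ be Euler's constant and let $I_0$, $I_1$ be the modified Bessel functions. For $L>0$ define
$$
\Phi(L)=\frac L{\pi^2}\Bigl(\log\frac{2L}\pi+\gamma-1\Bigr),\qquad
\Psi(L)=\min_{r>0}\Bigl(2\sqrt e\,I_0(r)-\frac L{\pi^2}\log r\Bigr).
$$

\begin{theorem}\label{thm.pos}
Let $N(\lambda)=\#\{n:\lambda_n^+>\lambda\}$ and $L=\log(1/\lambda)$. As $\lambda\to+0$,
\begin{equation}\label{a1}
N(\lambda)=(\varkappa/\lambda)^{1/\alpha}+\Phi(L)+\Psi(L)+O(\log^2L).
\end{equation}
Consequently, as $n\to\infty$,
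\begin{equation}\label{a2}
\lambda_n^+=\frac\varkappa{n^\alpha}\biggl(1+\frac\alpha n\,(\Phi+\Psi)(\alpha\log n)+O\Bigl(\frac{(\log\log n)^2}n\Bigr)\biggr).
\end{equation}
\end{theorem}

The minimum defining $\Psi$ is attained where $2\sqrt e\,rI_1(r)=L/\pi^2$. Since $I_0(r)\sim I_1(r)\sim e^r/\sqrt{2\pi r}$, this gives $r=\log L-\frac12\log\log L+O(1)$ and
\begin{equation}\label{a3}
\Psi(L)=-\pi^{-2}L\,(\log\log L+o(1)),\qquad \Psi'(L)=-\pi^{-2}\log r .
\end{equation}
Thus the remainder in Theorem~A is
$$
\lambda_n^+-\frac\varkappa{n^\alpha}=\frac{\alpha^2\varkappa}{\pi^2}\,\frac{\log n}{n^{\alpha+1}}
\Bigl(\log\log n-\log\log\log n+\log\frac{2\alpha}\pi+\gamma-1+o(1)\Bigr).
$$

\begin{theorem}\label{thm.neg}
Let $D=\{a(jk)-a_*(jk)\}_{j,k\ge2}$, a matrix with finitely many non-zero entries. Then $M(a)$ has exactly one more negative eigenvalue than $D$, counting multiplicities. In particular, if $a(j)=a_*(j)$ for all $j\ge3$, then $M(a)$ has exactly one negative eigenvalue, whatever $a(1)$ and $a(2)$ are.
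\end{theorem}

\begin{remark*}
Changing finitely many $a(j)$ is a finite rank perturbation, so the best conceivable error in \eqref{a1} is $O(1)$. We do not reach this: our error is $O((\log\log n)^2)$ at the $n$'th eigenvalue. We have not determined whether \eqref{a1} has a further term of order $\log^2L$.
\end{remark*}

\subsection{The strategy of the proof}
Let $\Lap f(y)=\int_0^\infty e^{-xy}f(x)dx$. For a positive weight $\omega$ and a measure $\nu$ on $\R_+$, let $\nn(\omega,\nu)$ be the supremum of dimensions of subspaces of $L^2(\R_+,dx/\omega)$ whose non-zero elements satisfy
$$
\int|\Lap f|^2d\nu>\int_0^\infty|f|^2\,\frac{dx}\omega .
$$
This is the dimension of the spectral subspace for $(1,\infty)$ of the operator $\bT(\omega,\nu)$ in $L^2(\R_+)$ with the kernel $\omega(x)^{1/2}\omega(x')^{1/2}\int e^{-(x+x')y}d\nu(y)$. We use three measures:
\begin{itemize}
\item $\nu_*$ has mass $1/j$ at each point $s_j=\log j-\frac12$, $j\ge2$;
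\item $\nu_1$ equals $\nu_*$ on $(0,L^2)$ and Lebesgue measure on $[L^2,\infty)$;
\item $\nu_0$ is Lebesgue measure on $[1,\infty)$.
\end{itemize}

In Section~\ref{sec.b} we write $a_*$ \emph{exactly} as the moment sequence of a positive, exponentially growing weight. This gives Theorem~\ref{thm.neg}, and it reduces Theorem~\ref{thm.pos} to the study of $\nn(\omega,\nu_*)$ for a suitable $\omega$. We then follow the scheme
$$
M(a)\ \to\ \nn(\omega,\nu_*)\ \to\ \nn(\omega,\nu_1)\ \to\ \nn(\omega,\nu_0)\ \to\ \text{zeros of an explicit function}.
$$
The operator $\bT(\omega,\nu_0)$ is a weighted Carleman operator. In Section~\ref{sec.c} we solve its eigenvalue equation exactly for slightly modified weights and count the zeros of the solutions. This produces the first two terms of \eqref{a1}. In Section~\ref{sec.d} we pass from $\nu_0$ to $\nu_1$ by exchanging one Blaschke product for another, which produces $\Psi$. Section~\ref{sec.e} combines these steps.

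\subsection{Related work}
Theorem~A builds on the asymptotics for Hankel operators due to Pushnitski and Yafaev \cite{PY}; see \cite{T} for a multi-variable version. These results concern the leading term, and we know of no earlier result on lower order terms for $M(a)$. Helson matrices given by moments, and their factorisation, are studied in \cite{PP,MP,CSS,MLZ}. Theorem~\ref{thm.neg} is in the spirit of Yafaev's count of negative eigenvalues for finite rank perturbations of the Carleman operator \cite{Y}.

Several of our tools have classical sources. The use of a convolution with the hyperbolic secant goes back to Widom \cite{W}. Lemma~\ref{lem.osc} adapts ideas from the theory of $n$-widths, namely Blaschke products \cite{FM} and total positivity \cite{Pi}. For other analogies between Hankel operators and Sturm--Liouville theory, see \cite{Pu}. The measure $\sigma_1$ in Section~\ref{sec.d} is a constrained equilibrium measure in the sense of Rakhmanov \cite{R}, and we write it as a superposition in the manner of \cite{BR}.

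\subsection{Notation}
The parameter $L$ is always large. The letters $C,c$ denote positive constants independent of $L$, which may change from line to line. We write $v_+=\max(v,0)$, and $H^2$ is the Hardy space of the right half-plane.

\section{The moment representation and the negative spectrum}\label{sec.b}

\subsection{The weight}
We use the Volterra function
$$
w(x)=\frac1{\Gamma(\alpha)}\int_0^\infty\frac{s^{\alpha-1}x^s}{\Gamma(1+s)}\,ds,\qquad x>0,
$$
which is positive and increasing.

\begin{lemma}\label{lem.w}
We have $a_*(j)=\int_0^\infty j^{-\frac12-x}w(x)dx$ for $j\ge3$. Moreover,
\begin{gather*}
w(e^{-v})=(v-\gamma)^{-\alpha}(1+O(v^{-2})),\qquad v\to+\infty,\\
cx^{-3/2}\le e^{-x}w(x)\le Cx^\alpha,\qquad x\ge1 .
\end{gather*}
\end{lemma}

\begin{proof}
For $y>1$, Fubini's theorem gives
$$
\Lap w(y)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}y^{-1-s}ds=y^{-1}(\log y)^{-\alpha}.
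$$
Take $y=\log j$ to get the first claim. The Weierstrass product gives $1-s^2\le e^{-\gamma s}/\Gamma(1+s)\le1$ for $s\ge0$, which implies the asymptotics. By monotonicity $w(x)e^{-xy}/y\le\Lap w(y)$, and $y=1+1/x$ yields the upper bound. For the lower bound, keep only $s\in[x,x+1]$ in the integral and use Stirling's formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.neg}}
For a finitely supported sequence $z$, put $z'=(z_j)_{j\ge2}$, $f_z(x)=\sum_{j\ge2}z_jj^{-\frac12-x}$ and $\ell(z)=\sum_{j\ge2}a(j)z_j$. By Lemma~\ref{lem.w},
\begin{equation}\label{b1}
(M(a)z,z)=a(1)|z_1|^2+2\Re\bigl(\overline{z_1}\,\ell(z)\bigr)+(Dz',z')+\int_0^\infty|f_z|^2w\,dx .
\end{equation}
Let $d$ be the number of negative eigenvalues of $D$. On the hyperplane $z_1=0$ the form \eqref{b1} is at least $(Dz',z')$. So $M(a)$ has at most $d+1$ negative eigenvalues.

Choose $j_0\ge3$ with $a(j)=a_*(j)$ for $j>j_0$. We claim that the vectors $(a(j),j^{-\frac12-x})$, $j>j_0$, span a dense subspace of $\C\oplus L^2(w\,dx)$. Suppose that $(\theta,\varphi)$ annihilates them. Then $\Lap[(\theta+\varphi)w]$ is bounded and analytic in $\Re y>2$, and it vanishes at $\log j$ for all large $j$. These zeros violate the Blaschke condition, so $\theta+\varphi=0$. Since $\int w=\infty$, we get $\theta=0$ and $\varphi=0$, which proves the claim.

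Fix $R>a(1)/2$ and $\varepsilon>0$. By the claim, each $\zeta\in\C^{j_0}$ extends, linearly in $\zeta$, to a finitely supported $z$ with $\|f_z\|_{L^2(w)}+|\ell(z)+Rz_1|\le\varepsilon|\zeta|$. The extension does not affect $(Dz',z')$. So \eqref{b1} becomes
$$
(a(1)-2R)|\zeta_1|^2+(D\zeta',\zeta')+O(\varepsilon|\zeta|^2).
$$
For small $\varepsilon$ this is negative definite on a subspace of dimension $d+1$. \qed

\section{The continuous problem}\label{sec.c}

\subsection{Overview}
Fix a smooth function $\jap v\ge1$ equal to $1$ for $v\le1$ and to $v-\gamma$ for $v\ge2$. Put
$$
X=(\pi e^L)^{1/\alpha},\qquad Q_0(v)=\alpha\log\frac X{\jap v},\qquad m(v)=\frac{\log^3L}{\log^2L+v_+^2}.
$$
Note that $\jap v^{-2}\le Cm(v)$ and $\int_0^\infty m=\frac\pi2\log^2L$. We call an $L$-dependent weight $\omega$ \emph{admissible} if
\begin{equation}\label{c1}
\bigl|\log(\pi\omega(e^{-v}))-Q_0(v)\bigr|\le C\bigl(m(v)+X^{-2}\bigr),\qquad v\in\R .
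\end{equation}

\begin{theorem}\label{thm.cont}
If $\omega$ is admissible, then
$$
\nn(\omega,\nu_0)=(\varkappa e^L)^{1/\alpha}+\Phi(L)+O(\log^2L).
$$
\end{theorem}

Let $\bP$ be convolution on $\R$ with $k(v)=(2\pi\cosh\frac v2)^{-1}$. For bounded $V\ge0$, let $n(V)$ be the dimension of the spectral subspace of $V^{1/2}\bP V^{1/2}$ for $(1,\infty)$. It is monotone in $V$, because $V^{1/2}\bP V^{1/2}$ and $\bP^{1/2}V\bP^{1/2}$ have the same non-zero spectrum with multiplicities. The substitution $x=e^{-v}$ gives
\begin{equation}\label{c2}
\nn(\omega,\nu_0)=n(V),\qquad V(v)=\pi\omega(e^{-v})\exp(-2e^{-v}).
\end{equation}

\subsection{Green potentials}
Let $g(v)=\log\coth\frac{|v|}2$, so that $g(\log t-\log y)=\log\bigl|\frac{t+y}{t-y}\bigr|$. For $b,y>0$,
\begin{equation}\label{c3}
\int_b^\infty\log\Bigl|\frac{t+y}{t-y}\Bigr|\frac{dt}{\sqrt{t^2-b^2}}=\pi\arcsin\min(1,y/b).
\end{equation}
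Indeed, both sides vanish at $y=0$. The derivative of the left side is $\mathrm{p.v.}\int_0^\infty2(s^2+b^2-y^2)^{-1}ds$, which equals $\pi(b^2-y^2)^{-1/2}$ for $y<b$ and $0$ for $y>b$. Letting $b\to0$ gives $\int_\R g=\pi^2/2$.

Put $q_\xi(v)=(\xi^2-x^2)_+^{1/2}$, where $x=e^{-v}$. For $x<\xi$ we have $q_\xi=\int_x^\xi b(b^2-x^2)^{-1/2}db$. Hence \eqref{c3}, with $b,t,y$ replaced by their reciprocals, gives
\begin{equation}\label{c4}
\tfrac2\pi(g*q_\xi)(v)=2\int_0^\xi\arcsin\min(1,b/x)\,db\ge\pi\xi-2x,
\end{equation}
with equality for $x\le\xi$.

We say that a discrete set $S$ \emph{tracks} a measure $\sigma$ if $|\#(S\cap J)-\sigma(J)|\le C$ for all bounded intervals $J$. We shall use the following \emph{selection rule}. Suppose that $\sigma$ has no atoms and gives mass at most one to each gap of a discrete set $Z$. Keep a point of $Z$ if the integer part of the distribution function of $\sigma$ is larger there than at the preceding point. The kept points track $\sigma$ on the convex hull of $Z$.

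\begin{lemma}\label{lem.pot}
Let $S\subset\R$ track $\sigma$, and let $\sigma(J)\le L^C|J|^{1/2}$ for $|J|\le1$. Then
$$
\sum_{t\in S}g(v-t)\ge(g*\sigma)(v)-C\log L,\qquad v\in\R .
$$
If $\operatorname{dist}(v,S)\ge L^{-3}$, then also $\sum_{t\in S}g(v-t)\le(g*\sigma)(v)+C\log L$.
\end{lemma}

\begin{proof}
Let $g_\varepsilon=\min(g,g(\varepsilon))$, where $\varepsilon\le L^{-3}$ is a fixed negative power of $L$ so small that $(g-g_\varepsilon)*\sigma\le1$. The superlevel sets of $g_\varepsilon$ are intervals. Integrating over the levels, we see that $\sum_Sg_\varepsilon(v-t)$ and $(g_\varepsilon*\sigma)(v)$ differ by at most $Cg(\varepsilon)\le C\log L$. Both claims follow.
\end{proof}

\subsection{An oscillation lemma}
For $Y\subset\R$ write $B_Y(v)=\prod_{t\in Y}\tanh\frac{v-t}2$. Then $\log B_Y^2=-2\sum_{t\in Y}g(v-t)$.

\begin{lemma}\label{lem.osc}
Let $V\ge0$ and $W>0$ be bounded, with $W$ continuous. Let $u=O(e^{|v|/4})$ be a real solution of $u=\bP(Wu)$. Assume that its zeros are simple, and that its zero set $Z$ is bounded above and has a bounded number of points in each unit interval.

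{\rm(i)} Let $\Theta$ be a finite set and $v_1\in\R$. Suppose that $VB_\Theta^2\le WB_Z^2$ on $(v_1,\infty)$, and that $\int_JVB_\Theta^2\le e^{-1}\int_JWB_Z^2$ for all unit intervals $J\subset(-\infty,v_1]$. Then $n(V)\le\#\Theta$.

{\rm(ii)} Let $Y\subset Z$. Suppose that $WB_Y^2\le V$ on a bounded interval containing $Z\setminus Y$. Then $n(V)\ge\#(Z\setminus Y)-1$.
\end{lemma}

\begin{proof}
We start from the elementary identity
\begin{equation}\label{c5}
k(v-v')\bigl(1-B_{\{t\}}(v)B_{\{t\}}(v')\bigr)=2\pi k(v-t)k(v'-t).
\end{equation}
It shows that $\bP f=B_{\{t\}}\bP(B_{\{t\}}f)$ whenever $\bP f(t)=0$. By induction and dominated convergence, for every $Y\subset Z$ the function $u_Y=u/B_Y$ satisfies
\begin{equation}\label{c6}
u_Y=\bP(WB_Y^2u_Y).
\end{equation}
Its zeros, and its sign changes, are exactly the points of $Z\setminus Y$.

(i) The function $h=|u_Z|$ is positive and $h=\bP(WB_Z^2h)$. As $|k'|\le k/2$, we have $|h'|\le h/2$. So $k(v-v')h(v')$ varies by a factor at most $e$ when $v'$ runs over a unit interval. The hypotheses therefore give $\bP(VB_\Theta^2h)\le h$, and the Schur test gives $n(VB_\Theta^2)=0$. By \eqref{c5}, $\bP-B_\Theta\bP B_\Theta$ has rank at most $\#\Theta$. Hence $n(V)\le\#\Theta$.

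(ii) Let $l=\#(Z\setminus Y)\ge2$ and $W_Y=WB_Y^2$. Let $J_0,\dots,J_l$ be the components of $\R\setminus(Z\setminus Y)$, from left to right. For $1\le i\le l-1$ and $0\le j\le l$ put
$$
f_j=W_Y|u_Y|\one_{J_j},\qquad p_{ij}=\int f_i\,\bP f_j,\qquad d_i=\int_{J_i}W_Yu_Y^2 .
$$
By \eqref{c6}, $\sum_{j=0}^l(-1)^jp_{ij}=(-1)^id_i$. The Cauchy determinant formula gives $\det[k(v_i-v_j')]>0$ for increasing sequences $v_i$, $v_j'$. So all minors of $(p_{ij})$ are positive.

Let $\mathsf A=(p_{ij})_{i,j=1}^{l-1}$ and $\mathsf D=\operatorname{diag}(d_i)$. By Cramer's rule, $(\mathsf A^{-1})_{ji}$ has sign $(-1)^{i+j}$. Likewise, the $j$'th entries of $\mathsf A^{-1}p_{\cdot0}$ and $\mathsf A^{-1}p_{\cdot l}$ have signs $(-1)^{j-1}$ and $(-1)^{l-1-j}$. Applying $\mathsf A^{-1}$ to the linear system above, we obtain
$$
\sum_i|(\mathsf A^{-1})_{ji}|\,d_i=1-|(\mathsf A^{-1}p_{\cdot0})_j|-|(\mathsf A^{-1}p_{\cdot l})_j|<1 .
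$$
Thus $\mathsf A^{-1}\mathsf D$ has spectral radius less than one. As $\mathsf A$ is positive definite, $\mathsf A>\mathsf D$. On the span of $W_Y^{1/2}|u_Y|\one_{J_i}$, $1\le i\le l-1$, the form of $W_Y^{1/2}\bP W_Y^{1/2}$ has matrix $\mathsf A$, and the Gram matrix is $\mathsf D$. Hence $n(V)\ge n(W_Y\one_{J_1\cup\dots\cup J_{l-1}})\ge l-1$.
\end{proof}

\subsection{Exact solutions with a prescribed phase}
Put $F(Q)=\frac1\pi\operatorname{arccosh}(e^Q)$ for $Q>0$.

\begin{lemma}\label{lem.exact}
There are absolute constants $\varepsilon,C>0$ with the following property. Let $Q$ and $E$ be bounded positive functions on $\R$, where $Q$ is $C^1$ and piecewise $C^2$, and $\log E$ is $\frac12$-Lipschitz. Assume that
$$
(Q'/Q)^2+|Q''|(1+1/Q)\le E,\qquad |Q'|\le\varepsilon Q,
$$
and that $|Q'|\le\varepsilon$ outside a bounded interval. Let $p=F(Q)$. Then there are continuous $W>0$ and smooth $A>0$ and $\phi$, with $\phi'>0$, such that $u=A\sin\phi$ satisfies $u=O(e^{|v|/4})$, $u=\bP(Wu)$, and
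$$
|\log W-Q|\le CE,\qquad |\phi'-p|\le CE\min(p,1).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: the phase.}
We have $F\asymp\max(Q,Q^{1/2})$, $F'\asymp F/Q$ and $|F''|\le C\min(F,1)/Q^2$. Therefore
$$
|p'|\le Cp\min(\varepsilon,E^{1/2}),\qquad |p''|\le CE\min(p,1),
$$
and $|p'|\le C\varepsilon\min(p,1)$ outside a bounded interval. Define an entire function $\phi$ by $\phi(0)=0$ and
$$
\phi'(z)=\pi^{-1/2}\int_\R e^{-(z-t)^2}p(t)dt .
$$
For $|s|\le\pi$, the derivatives $\phi''(v+is)$ and $\phi'''(v+is)$ obey the same bounds as $p'(v)$ and $p''(v)$. By Taylor's formula, $\phi'(v)-p(v)$ is both $O(\varepsilon p)$ and $O(E\min(p,1))$.

Write $\phi(v+i\pi)=\phi(v)+i\eta(v)$, so that $\eta=\eta_1+i\eta_2=\int_0^\pi\phi'(v+is)ds$. Since $\phi$ is real on $\R$, the difference $\eta_1-\pi p$ is also both $O(\varepsilon p)$ and $O(E\min(p,1))$, and
$$
|\eta_2|+|\eta_1'|\le CpE^{1/2},\qquad |\eta_2'|\le CE\min(p,1).
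$$
In particular $\eta_1\asymp p$ if $\varepsilon$ is small. Let $\theta=-\arg\sinh\eta$, with the branch in $\Re\eta>0$ that vanishes for real $\eta$. From
$$
\coth\eta=\frac{\sinh\eta_1\cosh\eta_1-i\sin\eta_2\cos\eta_2}{|\sinh\eta|^2},\qquad |\sinh\eta|^2=\sinh^2\eta_1+\sin^2\eta_2,
$$
we obtain
$$
|\theta|\le|\eta_2|\coth\eta_1,\qquad
|\theta'|\le|\eta_2'|\coth\eta_1+\frac{|\eta_1'\eta_2|}{\sinh^2\eta_1}\le CE .
$$
So $\theta$ is bounded, and $|\theta|\le C\varepsilon$ for large $|v|$.

\emph{Step 2: the amplitude.}
Let $P_s(v)=\frac1{2\pi}\frac{\sin s}{\cosh v+\cos s}$. Then $(P_s*\theta)(v)$ is harmonic in $v+is$ for $|s|<\pi$, odd in $s$, and has the boundary value $\theta$ at $s=\pi$. Let $\log A$ be an analytic function with this imaginary part. Since $\int_0^\pi P_s\,ds=g/\pi$, the Cauchy--Riemann equations give
$$
\Bigl|\log\frac{|A(v+is)|}{A(v)}\Bigr|\le\frac1\pi(g*|\theta'|)(v)\le CE(v),\qquad
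(\log A)'(v)=\int_\R\frac{\theta(v-t)\,dt}{2\pi(1+\cosh t)} .
$$
For small $\varepsilon$, it follows that $u=A\sin\phi$ is $O(e^{|v|/4})$ in the strip $|s|\le\pi$. It is also continuous up to the boundary.

\emph{Step 3: the equation.}
By construction $A(v+i\pi)\sinh\eta(v)>0$. Since
$$
u(v+i\pi)=A(v+i\pi)(\sin\phi\cosh\eta+i\cos\phi\sinh\eta),
$$
we get $\Re u(v\pm i\pi)=W(v)u(v)$ with
$$
W=\frac{|A(v+i\pi)|}{A(v)}\cdot\frac{\sinh\eta_1}{|\sinh\eta|}\cdot\cosh\eta_1 .
$$
The logarithms of the first two factors are $O(E)$, and $\log\cosh\eta_1=Q+O(E)$. Finally, the Poisson formula for $\Re u$ on the middle line of the strip reads $u=\bP(Wu)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.cont}}
Let $V$ be as in \eqref{c2}, and let $K$ be a large constant. In this proof the constants $C$ do not depend on $K$, provided that $L\ge L_0(K)$. The constants in $O(\cdot)$ may depend on $K$.

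\emph{Step 1: comparison weights.}
Put
$$
t=X+\gamma-v,\qquad \tau=X^{1/3}\log L,\qquad \mu=m+\max(t,\tau)^{-2}.
$$
By \eqref{c1},
\begin{equation}\label{c7}
|\log V+2e^{-v}-Q_0|\le C\mu .
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Define
$$
Q_\pm=\chi(t/\tau)(Q_0\pm K\mu)+(1-\chi(t/\tau))\frac{3\alpha\tau}Xe^{t/\tau}.
$$
For $t>\tau$ we have $Q_0\ge c\min(t/X,1)$, and $\mu/Q_0\to0$ uniformly as $L\to\infty$. In the same range, for $i=1,2$,
$$
|Q_0^{(i)}|\le C\jap v^{-i},\qquad |\mu^{(i)}|\le C\mu\Bigl(\frac1{\log L+v_+}+\frac1t\Bigr)^i .
$$
For $t\le2\tau$ we have $|Q_\pm^{(i)}|\le C\tau^{-i}Q_\pm$ and $\mu=o(\tau/X)$. These bounds show that $Q_\pm$ satisfy the hypotheses of Lemma~\ref{lem.exact} with $E=C\mu$. They also show that $p_\pm=F(Q_\pm)$ satisfy $|p_\pm'|\le CK\le\log L$. Let $W_\pm$, $\phi_\pm$ be given by that lemma. The zero set $Z_\pm$ of $\sin\phi_\pm$ tracks $\frac1\pi\phi_\pm'dv$. It is bounded above because $p_\pm$ is integrable at $+\infty$.

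For $v\ge2$ we have $Q_0=-\alpha\log(1-t/X)$. So for $t\le2\tau$ the function $3\alpha\tau X^{-1}e^{t/\tau}$ exceeds $Q_0$ by at least $c\tau/X$. Thus $Q_+\ge Q_0+K\mu$ everywhere, and
\begin{align}
\log W_+&\ge Q_0+(K-C)\mu&&\text{on }\R,\label{c8}\\
\log W_-&\le Q_0-(K-C)\mu&&\text{for }t\ge2\tau,\label{c9}\\
|\pi\phi_\pm'-L\mp Km|&\le C\log L&&\text{for }v\le6\log L .\label{c10}
\end{align}
Note that $m\ge\frac1{37}\log L$ in the range of \eqref{c10}.

\emph{Step 2: counting zeros.}
The integrals of $\phi_\pm'$ and of $F(Q_0)\one_{t>0}$ over $\{t<2\tau\}$ are $O(\tau\sqrt{\tau/X})=O(\log^{3/2}L)$. In the region $v>0$, $t\ge2\tau$ we have
$$
|\phi_\pm'-F(Q_0)|\le CK\mu\,(1+Q_0^{-1/2}),
$$
and the integral of the right side is $O(\log^2L)$. Next, by the layer cake formula,
$$
\frac1\pi\int_\gamma^{X+\gamma}F\Bigl(\alpha\log\frac X{v-\gamma}\Bigr)dv
=\frac X\pi\int_0^\infty(\cosh\pi\xi)^{-1/\alpha}d\xi=(\varkappa e^L)^{1/\alpha}.
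$$
Since $F(Q_0)=L/\pi+O(1)$ on $[0,2]$, the quantity $\frac1\pi\int_0^{X+\gamma}F(Q_0)dv$ exceeds this by $\gamma L/\pi^2+O(1)$. Finally, $\int_{-\infty}^0q_\xi=\xi(\log2\xi-1)+O(1)$. Hence, for any $\xi=L/\pi+O(\log L)$,
\begin{equation}\label{c11}
\frac1\pi\int_{-\infty}^0q_\xi+\#(Z_\pm\cap(0,\infty))=(\varkappa e^L)^{1/\alpha}+\Phi(L)+O(\log^2L).
\end{equation}
Only $O(\log^2L)$ of these zeros have $t<2\tau$.

\emph{Step 3: the upper bound.}
Let $v_1=3\log L$ and $\pi\xi=L+\frac K{40}\log L$. By \eqref{c10}, $\phi_+'\ge\xi\ge q_\xi$ on $[0,2v_1]$ if $K$ is large. Let $\Theta$ consist of $Z_+\cap(0,\infty)$ and of a subset of $(-\infty,0]$ that tracks $\frac1\pi q_\xi\one_{v\le0}\,dv$. We check the hypotheses of Lemma~\ref{lem.osc}(i).

Let $v\le v_1$. The part of $q_\xi$ on $(2v_1,\infty)$ contributes $o(1)$ to $(g*q_\xi)(v)$. So Lemma~\ref{lem.pot} and \eqref{c4} give $B_\Theta^2\le L^C\exp(2e^{-v}-\pi\xi)$. By \eqref{c7},
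$$
VB_\Theta^2\le L^{C-K/40}.
$$
On the other hand,
$$
\tfrac2\pi(g*\phi_+')(v)\le\pi p_+(v)+C\log L\le\log W_+(v)+C\log L .
$$
By Lemma~\ref{lem.pot}, $W_+B_{Z_+}^2\ge L^{-C}$ wherever $\operatorname{dist}(v,Z_+)\ge L^{-3}$. This is true on at least half of each unit interval. So the integral hypothesis holds for large $K$.

For $v>v_1$ we have
$$
B_\Theta^2/B_{Z_+}^2\le B_{Z_+\cap(-\infty,0]}^{-2}\le\exp(CLe^{-v})\le e^{Cm}.
$$
So the pointwise hypothesis follows from \eqref{c7} and \eqref{c8}. We conclude that $n(V)\le\#\Theta$, and $\#\Theta$ is given by \eqref{c11}.

\emph{Step 4: the lower bound.}
Now let $\xi=\inf_{v\le0}\phi_-'$, which is $L/\pi+O(\log L)$ by \eqref{c10}. Let $J=[-\log\xi,X+\gamma-2\tau]$. The selection rule gives a set $Z'\subset Z_-\cap[-\log\xi,0]$ that tracks $\frac1\pi q_\xi\one_{v\le0}\,dv$. Define $Y\subset Z_-$ by
$$
Z_-\setminus Y=Z'\cup\bigl(Z_-\cap J\cap(0,\infty)\bigr).
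$$
Then $Y\cap(-\infty,0]$ tracks $\frac1\pi(\phi_-'-q_\xi)\one_{v\le0}\,dv$. We have $\phi_-'-q_\xi\ge\xi-q_\xi$ for $v\le0$, and $0\le\xi-q_\xi\le1$ for $v>0$. Lemma~\ref{lem.pot} and the equality case of \eqref{c4} now give $B_Y^2\le L^C\exp(-2e^{-v})$ on $J$.

We use this bound for $v\le v_1$, where $\mu\ge c\log L$. For $v>v_1$ we use $B_Y^2\le1$ and $e^{-v}\le Cm$. In both cases \eqref{c7} and \eqref{c9} give $W_-B_Y^2\le V$ on $J$, if $K$ is large. Lemma~\ref{lem.osc}(ii) and \eqref{c11} complete the proof. \qed

\section{From the continuous problem to the discrete one}\label{sec.d}

\subsection{Overview}
The result of this section is the following.

\begin{theorem}\label{thm.disc}
If $\omega$ is admissible, then
$$
\nn(\omega,\nu_1)=(\varkappa e^L)^{1/\alpha}+\Phi(L)+\Psi(L)+O(\log^2L).
$$
\end{theorem}

We work with an auxiliary parameter $\Lambda\in[L/2,2L]$; all constants are uniform in $\Lambda$. We attach a set of nodes to each of $\nu_0$ and $\nu_1$. We then transfer test functions between the two problems by removing zeros at one set of nodes and inserting zeros at the other.

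\subsection{Two sets of nodes}
Let $\beta=\Lambda/\pi^2$ and $\rho_b(t)=(t^2-b^2)^{-1/2}\one_{t>b}$. Define $r$ by $2\sqrt e\,rI_1(r)=\beta$; then $e^r\le C\Lambda$. Put
$$
d\sigma_0=\beta\rho_1(t)\,dt,\qquad d\sigma_1=\Bigl(2\sqrt e\int_0^r\rho_b(t)\,bI_0(b)\,db\Bigr)dt .
$$
Since $(bI_1(b))'=bI_0(b)$, formula \eqref{c3} gives
\begin{equation}\label{d1}
\int\log\Bigl|\frac{t+y}{t-y}\Bigr|\,d\sigma_i(t)\le\frac\Lambda2,
\end{equation}
with equality for $y\ge1$ if $i=0$, and for $y\ge r$ if $i=1$.

Termwise integration shows that $\int_0^t\rho_b(t)\,bI_0(b)\,db=\sinh t$. So the density of $\sigma_1$ equals $2\sqrt e\sinh t$ on $(0,r]$, and it decreases on $[r,\infty)$. In particular it is at most $\min(\sqrt e\,e^t,C\Lambda)$. As $\sqrt e\,e^{s_j}=j$, each gap $(s_j,s_{j+1})$ has $\sigma_1$-measure at most one. Moreover, the points $s_j\le r$ track $\sigma_1$ on $(0,r]$.

We have $\int_0^t\rho_b=\log(2t/b)+O(b^2/t^2)$. Integration by parts gives
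$$
2\sqrt e\int_0^rbI_0(b)\log b\,db=\beta\log r-2\sqrt e\,(I_0(r)-1).
$$
Therefore
\begin{equation}\label{d2}
\sigma_1((0,t])-\sigma_0((0,t])=\Psi(\Lambda)+O(1),\qquad t\ge\Lambda-1 .
\end{equation}

Let $S_0=\{\cosh(j/\beta):j\ge1\}$. Let $S_1$ consist of
\begin{itemize}
\item all the points $s_j\le r$;
\item the points $s_j\in(r,\Lambda-1)$ kept by the selection rule for $\sigma_1$;
\item the points of $S_0\cap[\Lambda,\infty)$.
\end{itemize}
Then $S_i$ tracks $\sigma_i$; on $[\Lambda,\infty)$ this uses \eqref{d2}. If $s_j<s_l$ are both kept by the selection rule, then $\sigma_1((s_{j-1},s_l])\ge1$, so $s_l-s_j\ge c/\Lambda$. It follows that the logarithms of the points of each $S_i$ are $\Lambda^{-3}$-separated.

Write $\Pi_S(y)=\prod_{s\in S}\frac{s-y}{s+y}$. Apply Lemma~\ref{lem.pot} in the variable $\log y$ to $S_i$ and to $S_i\setminus\{s\}$, $s\in S_i$. Using \eqref{d1}, we obtain
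\begin{align}
\Pi_{S_i}(y)^2&\le\Lambda^Ce^{-\Lambda},&&y\in\operatorname{supp}\nu_i,\label{d3}\\
\Pi_{S_i\setminus\{s\}}(y)^2&\le\Lambda^Ce^{-\Lambda},&&y\ge\Lambda^4,\label{d4}\\
\Pi_{S_i\setminus\{s\}}(s)^2&\ge\Lambda^{-C}e^{-\Lambda}.\label{d5}
\end{align}
In \eqref{d3} we also used that $\Pi_{S_1}$ vanishes at all $s_j\le r$. Put $S_i^*=S_i\cap(0,\Lambda^5]$. Then $\#S_i^*=O(\Lambda\log\Lambda)$, and by \eqref{d2},
\begin{equation}\label{d6}
\#S_1^*-\#S_0^*=\Psi(\Lambda)+O(1).
\end{equation}

\begin{lemma}\label{lem.samp}
If $G$ is analytic in $\Re y>0$, then for $i=0,1$,
$$
\sum_{s\in S_i^*}|G(s)|^2\le\Lambda^C\int_{(0,2\Lambda^5]}|G|^2d\nu_i+e^{-4\Lambda}\sup_{\Re y\ge1/2}|G(y)|^2 .
$$
\end{lemma}

\begin{proof}
We estimate each term separately. If $i=1$ and $s<4\log\Lambda$, then $\nu_1(\{s\})\ge c\Lambda^{-4}$, and there is nothing more to do. Otherwise $s\ge1$, and every subinterval of $J=[s,s+\frac1{10}]$ of length $\Lambda^{-3}$ has $\nu_i$-measure at least $c\Lambda^{-3}$.

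Let $P$ be the Taylor polynomial of $G$ at $s$ of degree $\lceil3\Lambda\rceil$. By Cauchy's estimates, $|G-P|\le5^{-3\Lambda}\sup_{\Re y\ge1/2}|G|$ on $J$. By Markov's inequality, $\max_J|P'|\le C\Lambda^2\max_J|P|$. So $|P|\ge\frac12\max_J|P|$ on a subinterval of length $\Lambda^{-3}$. Hence $|G(s)|^2=|P(s)|^2\le C\Lambda^3\int_J|P|^2d\nu_i$, and the claim follows.
\end{proof}

\subsection{Exchanging the nodes}
Put $\delta(x)=\min(x,1)^{1/8}$.

\begin{lemma}\label{lem.exch}
There is a constant $C_0$ with the following property. Let $(\nu,S)$ and $(\nu',S')$ be the pairs $(\nu_0,S_0)$ and $(\nu_1,S_1)$, in either order. Let $\omega,\omega'$ be weights such that
\begin{equation}\label{d7}
\frac1\omega\ge\frac{1+\delta}{\omega'}+\Lambda^{C_0}e^{-\Lambda}\delta,\qquad
\frac1{\omega'}\le\Lambda^{-C_0}e^{-\Lambda}\delta^{-2}.
\end{equation}
Then $\nn(\omega,\nu)-\#S^*\le\nn(\omega',\nu')-\#S'^*$.
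\end{lemma}

\begin{proof}
Take a finite-dimensional subspace as in the definition of $\nn(\omega,\nu)$. Impose on its elements $f$ the $\#S^*$ conditions that $G=\Lap f$ vanishes on $S^*$. Given such an $f$ and a vector $z\in\C^{S'^*}$, we shall construct $\tilde f$ depending linearly on $(f,z)$. We shall show that $\int|\Lap\tilde f|^2d\nu'>\int|\tilde f|^2/\omega'$ unless $(f,z)=0$. This proves the lemma.

Write $\E=\int|f|^2\delta\,dx$, and let $|||H|||$ denote the sum of the norms of $H$ in $L^2(i\R)$ and $L^{4/3}(i\R)$. Below $T\ge2\Lambda^5$ is a fixed power of $\Lambda$. The constants $C$ depend neither on this power nor on $C_0$.

\emph{Step 1: bounds for $G$.}
Split $f$ at $x=1$. This writes $G$ as the sum of a bounded analytic function and an $H^2$ function, both of norm at most $C\E^{1/2}$. Hence
\begin{equation}\label{d8}
G/(y+1)\in H^2,\qquad |||G/(y+1)|||\le C\E^{1/2}.
\end{equation}
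Division by $\Pi_{S^*}$ preserves the $H^2$ norm of $G/(y+1)$. Also $\operatorname{supp}\nu\subset[\frac16,\infty)$. So on $\operatorname{supp}\nu\cap(0,\Lambda^4]$ we have $|G|^2\le\Lambda^C\,\Pi_{S^*}^2\,\E$. There $|\Pi_{S^*}|\le C|\Pi_S|$, because $\sum_{s\in S\setminus S^*}1/s\le C\Lambda^{-4}$. Both $\nu$ and $\nu'$ are Lebesgue measure on $[\Lambda^4,\infty)$. Thus \eqref{d3} gives
\begin{equation}\label{d9}
\int_{\Lambda^4}^\infty|G|^2dy\ge\int|G|^2d\nu-\Lambda^Ce^{-\Lambda}\E .
\end{equation}

\emph{Step 2: the construction.}
Put
$$
\psi(y)=\pm\frac{\Pi_{S'\cap(0,\Lambda)}(y)}{\Pi_{S\cap(0,\Lambda)}(y)}\cdot\frac{y+3T}{y+1},\qquad
\ell(y)=\sum_{s\in S'^*}z_s\,\frac{\Pi_{S'\setminus\{s\}}(y)}{\Pi_{S'\setminus\{s\}}(s)}\Bigl(\frac{s+1}{y+1}\Bigr)^2,
$$
with the sign chosen so that $\psi(\infty)=1$. Let $\tilde G=\psi G+\ell$. Since $S$ and $S'$ agree on $[\Lambda,\infty)$, we have $\tilde G(s)=z_s$ for all $s\in S'^*$.

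The points of $S_i\cap(0,\Lambda)$ have sum at most $\Lambda^3$. So for $|y|\ge\Lambda^4$ the logarithm of the signed first factor in $\psi$ is at most $6\Lambda^3/|y|$ in modulus. That factor is unimodular on $i\R$. It follows that
\begin{equation}\label{d10}
|\psi-1|\le\frac{CT}{|y+1|}\ \text{ on }i\R,\qquad \frac y{y+T}|\psi(y)|\ge1\ \text{ for }y\ge\Lambda^4 .
\end{equation}
By \eqref{d4} and \eqref{d5},
\begin{equation}\label{d11}
|\ell(y)|\le\frac{\Lambda^C|z|}{(y+1)^2}\ \text{ for }y\ge\Lambda^4,\qquad
|\ell(y)|\le\frac{\Lambda^Ce^{\Lambda/2}|z|}{|y+1|^2}\ \text{ for }\Re y\ge0 .
\end{equation}
The poles of $\psi$ in the right half-plane are cancelled by zeros of $G$. So $H=(\psi-1)G+\ell$ belongs to $H^2$. By \eqref{d8}, \eqref{d10} and \eqref{d11},
$$
|||H|||^2\le R:=CT^2\E+\Lambda^Ce^\Lambda|z|^2 .
$$
Write $H=\Lap h$ and set $\tilde f=f+h$, so that $\Lap\tilde f=\tilde G$.

\emph{Step 3: the norm of $\tilde f$.}
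We have $\delta^{-3}\in L^2(0,1)$. The Plancherel and Hausdorff--Young inequalities give
$$
\int|h|^2\delta^{-3}\le C(\|h\|_2^2+\|h\|_4^2)\le CR .
$$
Since $|f+h|^2\le(1+\delta)|f|^2+2\delta^{-1}|h|^2$, the assumptions \eqref{d7} yield
\begin{equation}\label{d12}
\int\frac{|\tilde f|^2}{\omega'}\le\int\frac{|f|^2}\omega-\Lambda^{C_0}e^{-\Lambda}\E+C\Lambda^{-C_0}e^{-\Lambda}R .
\end{equation}

\emph{Step 4: the norm of $\tilde G$.}
As $T\ge2\Lambda^5$,
$$
\int|\tilde G|^2d\nu'\ge\frac12\int_{(0,2\Lambda^5]}|\tilde G|^2d\nu'+\int_{\Lambda^4}^\infty\frac y{y+T}|\tilde G|^2dy .
$$
We have $|\tilde G|^2\le CR$ for $\Re y\ge\frac12$. By Lemma~\ref{lem.samp}, the first term is therefore at least $\Lambda^{-C}|z|^2-e^{-\Lambda}\E$. For the second term we use
$$
|\tilde G|^2\ge\frac y{y+T}|\psi G|^2-\frac yT|\ell|^2 .
$$
By \eqref{d10} and \eqref{d11}, this term is at least $\int_{\Lambda^4}^\infty|G|^2dy-\Lambda^CT^{-1}|z|^2$. Combining these bounds with \eqref{d9} and \eqref{d12}, we arrive at
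\begin{multline*}
\int|\tilde G|^2d\nu'-\int\frac{|\tilde f|^2}{\omega'}\ge\Bigl(\int|G|^2d\nu-\int\frac{|f|^2}\omega\Bigr)\\
+\bigl(\Lambda^{C_0}-\Lambda^C-CT^2\Lambda^{-C_0}\bigr)e^{-\Lambda}\E
+\bigl(\Lambda^{-C}-\Lambda^CT^{-1}-\Lambda^{C-C_0}\bigr)|z|^2 .
\end{multline*}
Choose first the power $T$ and then $C_0$ so that the coefficients of $\E$ and $|z|^2$ are positive. The right side is then positive unless $(f,z)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.disc}}
Admissibility implies $L^{-C}e^{-L}\le1/\omega\le L^Ce^{-L}/\delta$. For a constant $K$, put $\omega_\pm=\omega(1+L^{2K}\delta)^{\pm1}$. These weights are admissible too, since $\log(1+L^{2K}e^{-v_+/8})=O(m(v))$.

Let $K$ be large compared with $C$ and $C_0$. For $\Lambda=L+K\log L$, the pair $(\omega,\omega_+)$ satisfies \eqref{d7}, because
$$
\frac1\omega-\frac{1+\delta}{\omega_+}\ge\frac\delta{2\omega}\ge\tfrac12L^{K-C}e^{-\Lambda}\delta,\qquad
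\frac1{\omega_+}\le L^{C-K}e^{-\Lambda}\delta^{-2}.
$$
For $\Lambda=L-K\log L$, the pair $(\omega_-,\omega)$ satisfies \eqref{d7}, because
$$
\frac1{\omega_-}-\frac{1+\delta}\omega=\frac{(L^{2K}-1)\delta}\omega\ge\tfrac12L^{K-C}e^{-\Lambda}\delta,\qquad
\frac1\omega\le L^{C-K}e^{-\Lambda}\delta^{-1}.
$$
Lemma~\ref{lem.exch} and \eqref{d6} give
$$
\nn(\omega_-,\nu_0)+\Psi(L-K\log L)-C\le\nn(\omega,\nu_1)\le\nn(\omega_+,\nu_0)+\Psi(L+K\log L)+C .
$$
By \eqref{a3}, $\Psi(L\pm K\log L)=\Psi(L)+O(\log L\log\log L)$. It remains to apply Theorem~\ref{thm.cont} to $\omega_\pm$. \qed

\section{Proof of Theorem~\ref{thm.pos}}\label{sec.e}

1) Let $M_*=\{a_*(jk)\}_{j,k\ge2}$. It differs from $M(a)$ by an operator of finite rank, so the two counting functions differ by $O(1)$. Put $\omega_*(x)=e^Le^{-x}w(x)$ and
$$
(\mathcal Nh)_j=j^{-1/2}\Lap[\omega_*^{1/2}h](s_j),\qquad j\ge2 .
$$
By Lemma~\ref{lem.w}, $\mathcal N\mathcal N^*=e^LM_*$, while $\mathcal N^*\mathcal N=\bT(\omega_*,\nu_*)$. Hence
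$$
N(\lambda)=\nn(\omega_*,\nu_*)+O(1).
$$

2) Let $\omega=\omega_*$ on $(0,L^2]$ and $\omega=e^L$ on $(L^2,\infty)$. By Lemma~\ref{lem.w}, $\omega$ is admissible. For $x\ge1$ we have $\sum_{j\ge2}j^{-1}e^{-2xs_j}\le Ce^{-x/3}$. So replacing $\omega_*$ by $\omega$ changes $\mathcal N$ by an operator whose squared Hilbert--Schmidt norm is at most
$$
Ce^L\int_{L^2}^\infty x^\alpha e^{-x/3}dx .
$$
Since $\|\mathcal N\|^2\le Ce^L$, we get $\|\bT(\omega_*,\nu_*)-\bT(\omega,\nu_*)\|\le e^{-L^2/7}$.

Next, $|(\nu_*-\nu_1)((0,y])|\le Ce^{-L^2}$ for all $y$. For $G=\Lap f$, the norms of $G$ and $G'$ in $L^2(1,\infty)$ are at most $C\|f\|_2$. Integration by parts gives
$$
\Bigl|\int|G|^2d(\nu_*-\nu_1)\Bigr|\le Ce^{-L^2}\|f\|_2^2\le L^Ce^{L-L^2}\int\frac{|f|^2}\omega .
$$
Altogether $\|\bT(\omega_*,\nu_*)-\bT(\omega,\nu_1)\|\le X^{-2}$ for large $L$. Therefore
$$
\nn\bigl((1+X^{-2})^{-1}\omega,\nu_1\bigr)\le\nn(\omega_*,\nu_*)\le\nn\bigl((1-X^{-2})^{-1}\omega,\nu_1\bigr).
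$$
Both outer weights are admissible, so Theorem~\ref{thm.disc} proves \eqref{a1}.

3) Put $L_n=\log(1/\lambda_n^+)$. We have $N(\lambda_n^+)<n\le N(\lambda)$ for $\lambda<\lambda_n^+$, and the explicit terms in \eqref{a1} are continuous in $\lambda$. So
$$
(\varkappa/\lambda_n^+)^{1/\alpha}=n-(\Phi+\Psi)(L_n)+O(\log^2L_n).
$$
In particular $L_n=\alpha\log n+O(1)$. As $(\Phi+\Psi)'(L)=O(\log L)$, we may replace $L_n$ by $\alpha\log n$ on the right. Raising both sides to the power $-\alpha$ gives \eqref{a2}. \qed

\begin{remark*}
Consider the integral Helson operator in $L^2(e^{3/2},\infty)$ with the kernel $a_*(ts)$, where $a_*$ is extended to real arguments by the same formula. Its counting function is $\nn(\omega_*,\nu_0)$. The truncation in step 2 and Theorem~\ref{thm.cont} show that it obeys \eqref{a1} with $\Psi$ omitted. So the Helson matrix and this continuous analogue share the terms $(\varkappa/\lambda)^{1/\alpha}+\pi^{-2}L\log L$, and they first differ at order $L\log\log L$.
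\end{remark*}

\end{document}
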